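\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[A short proof of boundary epsilon-regularity]{A short proof of boundary epsilon-regularity for the Mumford--Shah functional with Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

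\begin{abstract}
We give a short proof of Deangelis' boundary epsilon-regularity theorem for planar Mumford--Shah minimizers. It uses no earlier regularity theory for the functional, and it covers $C^{1,\gamma}$ domains and Lipschitz boundary data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain of class $C^{1,\gamma}$, with $\gamma\in(0,1)$, and let $g$ be a Lipschitz function on $\partial\Omega$. The Dirichlet problem for the Mumford--Shah functional consists in minimizing
\[
E(K,u)=\int_{\Omega\setminus K}|\nabla u|^2+\HH^1(K)
\]
over the closed sets $K\subset\overline\Omega$ and the functions $u\in W^{1,2}(\Omega\setminus K)$ whose trace on $\partial\Omega\setminus K$ is $g$. As usual, the word \emph{minimizer} includes the normalization $\HH^1(K\cap B_\rho(x))>0$ for all $x\in K$ and $\rho>0$.

Our aim is a short proof of the following theorem of Deangelis \cite[Theorem 1.1]{Dea24}. We write $\dist_H$ for the Hausdorff distance.

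\begin{thm}[Epsilon-regularity]\label{thm:main}
Let $\alpha=\frac1{20}\min\{\gamma,\frac12\}$. There are $\eta=\eta(\gamma)$ and $\eps=\eps(\gamma,\Omega,g)$ in $(0,1)$ for which the following holds. Suppose that
\begin{enumerate}[(i)]
\item $(K,u)$ is a minimizer and $x\in K\cap\partial\Omega$,
\item $r^{-1}\dist_H\big(K\cap\overline B_{2r}(x),(x+T_x\partial\Omega)\cap\overline B_{2r}(x)\big)+r^{1/2}<\eps$.
\end{enumerate}
Then $K\cap B_{\eta r}(x)$ is a $C^{1,\alpha}$ graph over a segment of $x+T_x\partial\Omega$.
\end{thm}

\begin{rmk}
In \cite{Dea24} the theorem is stated for $\partial\Omega$ and $g$ of class $C^{1,\gamma}$, and the proof is written out for class $C^2$. The proof below works directly under the assumptions above. We have not tried to optimize $\alpha$.
\end{rmk}

The functional comes from \cite{MS89}, and the existence theory for the Dirichlet problem from \cite{CL90}. Interior epsilon-regularity near a line is due to David \cite{Dav96} and to Ambrosio, Fusco and Pallara \cite{AFP97}; see also the books \cite{Dav05,DLF25}. The interior Mumford--Shah conjecture was recently settled \cite{Dea26a,Ope26}, and boundary blow-ups were classified in \cite{Dea26b}. That classification takes Theorem \ref{thm:main} as an input, and so does the new proof of the minimality of the cracktip in \cite{DDF26}.

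The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Dea24}. It rests on the interior theory of \cite{DLF25}. It adds boundary versions of the compactness theorem, of the classification of elementary and of connected blow-ups, of the tilt lemma and of the Lipschitz approximation. It then proves separate decay lemmas for flatness and for energy, and iterates them through three regimes of scales.

We use none of these results, and no inner variations. Besides textbook analysis, we quote only the Kellogg--Warschawski theorem and some classical plane topology, stated in Appendix \ref{sec:appendix}. The saving comes from the order of the steps. We show at the outset that $K$ contains a curve crossing a small ball. After that, a single differential inequality gives the regularity.

Several ingredients have predecessors. To pass from a connected crack to energy decay, and then to an almost minimal curve, is the strategy of Bonnet \cite{Bon96} and David \cite{Dav05}; see also \cite{Lem16}. Claim \ref{cl:bonnet} is Bonnet's computation, with the one-sided Wirtinger inequality used at boundary points in \cite[Proposition 2.11]{Dea24}. Weighted sums of length and Dirichlet energy, studied according to the number of points of $K$ on a circle, appear in \cite{DL02,Fis22}. Boundary density bounds are known from \cite{CL90} and \cite[Theorem 2.1]{Dea24}; we prove the version we need by the interior method of \cite{DLF13,BL14}. Filling the holes of $K$ with a level set of $u$ is a device of David \cite{Dav96,Dav05}. In the interior, the fact that a large jump forces separation follows from a H\"older estimate of Bonnet and David, proved with escaping paths (see \cite{BD01} and \cite[Section 4]{LL26}). We have not found the direct proof of Lemma \ref{lmm:holes} in the literature.

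\subsection{Overview of the proof of Theorem \ref{thm:main}}
A conformal map straightens $\partial\Omega$, at the price of a H\"older weight in the length. We extend $u$ by $g$ below the boundary and proceed in three steps.
\begin{enumerate}[1.]
\item \emph{The jump is large.} Above a thin strip $u$ is harmonic. Passing to a limit of harmonic functions, we find a small circle, of radius $s$, on which the values of $u$ skip an interval much longer than $\sqrt s$.
\item \emph{There are no holes.} Let $m$ be the Dirichlet energy of the part of the disk where $u$ takes the skipped values. By minimality, each corresponding level set has length at least $m/2$. It also starts from $K$, and the $m$-neighborhood of $K$ has area $O(ms)$. The coarea formula then forces $m=0$. Hence $K$ separates the disk and contains a curve $\Gamma$ that crosses it.
\item \emph{The excess energy decays.} Let $\ell(r)$ and $D(r)$ be the length of $K$ and the Dirichlet energy in a ball of radius $r$ centered on $\Gamma$. On the relevant circles we have, up to small errors,
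\[
0\le \ell-2r\le C_1rD',\qquad D\le\tfrac9{10}rD'.
\]
So $f=\ell-2r+20C_1D$ satisfies $f\le\frac{19}{20}rf'$, and $f(r)/r$ decays like a power of $r$. It follows that $\Gamma$ is $C^{1,\alpha}$ and that $K=\Gamma$ near $x$.
\end{enumerate}

\tableofcontents

\section{Definitions and main results}\label{sec:definitions}

Lowering $\gamma$ if necessary, we assume that $\gamma\le\frac12$, so that $\alpha=\gamma/20$. We identify $\R^2$ with $\mathbb C$ and write
\[
U=\{x_2>0\},\qquad U^-=\{x_2<0\},\qquad B_r=B_r(0),\qquad S^+=S\cap U .
\]
Lebesgue measure is denoted by $|\cdot|$ and the H\"older seminorm by $[\,\cdot\,]_\gamma$. A \emph{curve} is a homeomorphic image of $[0,1]$, while an \emph{arc} is always part of a circle. Unless we say otherwise, constants depend only on $\gamma$, and $C$ may change from line to line.

\subsection{The model problem}

\begin{dfn}
Let $0<\theta\le\frac14$. Let $g:B_1\to\R$ and $\omega:B_1\cap\overline U\to\R$ satisfy
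\[
g(0)=0,\qquad \lip g\le\theta,\qquad \omega(0)=1,\qquad [\omega]_\gamma\le\theta .
\]
A pair $(K,u)$ is \emph{admissible} if $K\subset B_1\cap\overline U$ is relatively closed, $u\in W^{1,2}(B_1\setminus K)$ and $u=g$ in $B_1\cap U^-$. It is a \emph{$\theta$-model} if it is also normalized, and
\[
\int_{B_1\setminus K}|\nabla u|^2+\int_K\omega\dd\HH^1
\]
is finite and minimal among the admissible pairs that agree with $(K,u)$ outside a compact subset of $B_1$. A $\theta$-model is \emph{flat} if
\[
K\subset\{x_2\le\theta\}\qquad\text{and}\qquad \dist(z,K)\le\theta\quad\text{for all }z\in\partial U\cap B_{1/4}.
\]
\end{dfn}

The next lemma, proved in Section \ref{sec:flattening}, reduces Theorem \ref{thm:main} to flat models.

\begin{lmm}[Flattening]\label{lmm:flattening}
For every $\theta\in(0,\frac14]$ there is $\eps=\eps(\theta,\gamma,\Omega,g)\in(0,1)$ with the following property. Assume (i) and (ii) of Theorem \ref{thm:main}, in coordinates where $x=0$ and the inner normal at $x$ is $e_2$. Then there are a flat $\theta$-model $(\tilde K,\tilde u)$ with $0\in\tilde K$ and a map $\Phi\in C^{1,\gamma}(B_1\cap\overline U;\mathbb C)$, holomorphic in $B_1^+$, such that $\Phi(0)=0$, $\Phi'(0)=1$, $[\Phi']_\gamma\le\theta$ and
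\begin{equation}\label{eq:inclusions}
(r^{-1}K)\cap B_{t/2}\subset\Phi(\tilde K\cap B_t)\subset r^{-1}K\qquad\text{for }0<t\le1 .
\end{equation}
\end{lmm}

Let $(K,u)$ be a $\theta$-model. Note that $\frac12\le\omega\le2$. Comparing $u$ with $u+t\varphi$ gives
\begin{equation}\label{eq:EL}
\int_{B_1\setminus K}\nabla u\cdot\nabla\varphi=0\quad\text{for all }\varphi\in W^{1,2}(B_1\setminus K)\text{ that vanish in }U^-\text{ and near }\partial B_1 .
\end{equation}
Hence $u$ is harmonic in $B_1^+\setminus K$. Since $g$ is Lipschitz, $u$ is continuous in $B_1\setminus K$ \cite[Theorem 8.27]{GT01}.

We set $w=u-g$, so that $w=0$ in $B_1\cap U^-$. For $x\in\overline U$ and $B_r(x)\subset\subset B_1$ we define
\begin{align*}
\ell(x,r)&=\HH^1(K\cap B_r(x)), & D(x,r)&=\int_{B_r(x)\setminus K}|\nabla w|^2,\\
N(x,r)&=\HH^0(K\cap\partial B_r(x)), & \EE(x,r)&=\ell(x,r)+D(x,r).
\end{align*}
We omit $x$ when it is fixed, and primes denote derivatives in $r$. We also omit the discontinuity set from domains of integration. Since the distance from $x$ is $1$-Lipschitz, \cite[2.10.11]{Fed69} gives
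\begin{equation}\label{eq:eilenberg}
\int_s^tN(r)\dd r\le\ell(t)-\ell(s)\qquad\text{for }s<t.
\end{equation}
Therefore almost every $r$ is \emph{regular}, by which we mean that $\ell'(r)$ and $D'(r)$ exist and
\[
N(r)\le\ell'(r)<\infty,\qquad w\in W^{1,2}(\partial B_r(x)\setminus K),\qquad D'(r)=\int_{\partial B_r(x)}\big(|\partial_\tau w|^2+|\partial_\nu w|^2\big).
\]
Here $\partial_\tau$ and $\partial_\nu$ are the tangential and the radial derivative.

\subsection{Comparison and density}
Let $x\in\overline U$ and $B=B_r(x)\subset\subset B_1$. A \emph{competitor in $B$} is a pair $(J,v)$ such that
\begin{itemize}
\item $J\subset\overline B\cap\overline U$ is compact and contains $K\cap\partial B$,
\item $v\in W^{1,2}(B\setminus J)$ vanishes in $B\cap U^-$ and has trace $w$ on $\partial B\setminus J$.
\end{itemize}
The following two lemmas are proved in Section \ref{sec:density}.

\begin{lmm}[Comparison]\label{lmm:comparison}
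For every $\theta$-model and every such ball $B$ we have
\begin{equation}\label{eq:upper}
\EE(x,r)\le Cr .
\end{equation}
Moreover, every competitor $(J,v)$ in $B$ satisfies
\begin{equation}\label{eq:comparison}
\omega(x)\ell(x,r)+D(x,r)\le\omega(x)\HH^1(J)+\int_B|\nabla v|^2+C\theta r^{1+\gamma}.
\end{equation}
\end{lmm}

\begin{lmm}[Density lower bound]\label{lmm:density}
There are $c_0,\theta_0\in(0,\frac14)$ such that every $\theta$-model with $\theta\le\theta_0$ satisfies $\EE(x,R)\ge c_0R$ whenever $x\in K$ and $B_R(x)\subset\subset B_1$.
\end{lmm}

\subsection{Separation and decay}
Theorem \ref{thm:main} follows from the next two propositions. They are proved in Sections \ref{sec:separation} and \ref{sec:decay}, and are independent of each other.

\begin{prop}[Crossing curve]\label{prop:curve}
For every $\delta\in(0,1)$ there is $\theta_1=\theta_1(\delta,\gamma)\in(0,\theta_0]$ with the following property. For every flat $\theta$-model $(K,u)$ with $\theta\le\theta_1$ there are $\rho\in(\theta_1,\frac14)$ and a curve $\Gamma\subset K$ such that
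\begin{enumerate}[(i)]
\item $\EE(0,\rho)\le(2+\delta)\rho$,
\item $\Gamma$ meets $B_{\delta\rho}$ and its endpoints lie outside $B_\rho$.
\end{enumerate}
\end{prop}

\begin{prop}[Decay]\label{prop:decay}
There are $\mu_0,C>0$ with the following property. Let $(K,u)$ be a $\theta$-model, $\Gamma\subset K$ a curve and $x\in\Gamma$. Suppose that $B_R(x)\subset\subset B_1$ contains neither endpoint of $\Gamma$ and that
\[
\mu:=R^{-1}\EE(x,R)-2+\theta\le\mu_0 .
\]
Then $\EE(x,r)-2r\le C\mu\, r\,(r/R)^{2\alpha}$ for all $r\in(0,R]$.
\end{prop}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta\in(0,\frac1{10})$ be a small constant depending only on $\gamma$. Set $\theta=\min\{\theta_1(\delta,\gamma),\delta\}$ and $\eta=\delta\theta/2$. Take $\eps$, $(\tilde K,\tilde u)$ and $\Phi$ from Lemma \ref{lmm:flattening}, and then $\rho$ and $\Gamma\subset\tilde K$ from Proposition \ref{prop:curve}. In this proof $\ell$ and $\EE$ refer to $(\tilde K,\tilde u)$.

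Let $y\in\Gamma\cap\overline B_{3\delta\rho}$ and $R=(1-3\delta)\rho$. Then $B_R(y)\subset B_\rho$, so $\EE(y,R)-2R\le7\delta\rho$. For small $\delta$, Proposition \ref{prop:decay} gives
\begin{equation}\label{eq:excess}
\EE(y,h)-2h\le C\delta\, h\,(h/\rho)^{2\alpha}\qquad\text{for }y\in\Gamma\cap\overline B_{3\delta\rho},\quad 0<h\le6\delta\rho .
\end{equation}

\smallskip
\noindent 1. \emph{Near the origin, $\tilde K$ is contained in $\Gamma$.} Suppose that $z\in(\tilde K\cap B_{\delta\rho})\setminus\Gamma$. Let $y\in\Gamma$ be a nearest point to $z$ and let $h=|y-z|$. Then $0<h<2\delta\rho$ and $y\in B_{3\delta\rho}$. The ball $B_h(z)$ lies in $B_{2h}(y)\setminus\Gamma$, and $\HH^1(\Gamma\cap B_{2h}(y))\ge4h$. By Lemma \ref{lmm:density} and \eqref{eq:excess},
\[
c_0h\le\EE(z,h)\le\EE(y,2h)-4h\le C\delta h,
\]
which is false for small $\delta$. Hence $\tilde K\cap B_{\delta\rho}\subset\Gamma$, and in particular $0\in\Gamma$.

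\smallskip
\noindent 2. \emph{Near the origin, $\Gamma$ is $C^{1,\alpha}$.} Since $\HH^1(\Gamma)<\infty$, there is an arclength parametrization $\sigma$ of $\Gamma$ with $\sigma(0)=0$. Its domain contains $T=[-3\delta\rho,3\delta\rho]$.

Let $s\in T$ and $0<h\le6\delta\rho$, and let $t$ be any parameter with $|t-s|\ge h$. The points $\sigma(s)$ and $\sigma(t)$ cut $\Gamma$ into three pieces. The two that start at $\sigma(s)$ each have length at least $h$ inside $B_h(\sigma(s))$. The third joins $\sigma(t)$ to a point outside this ball, so it has length at least $h-|\sigma(t)-\sigma(s)|$ inside it. Thus
\begin{equation}\label{eq:chordarc}
h-|\sigma(t)-\sigma(s)|\le\ell(\sigma(s),h)-2h\le C\delta\, h\,(h/\rho)^{2\alpha}.
\end{equation}
With $s=0$, $h=3\delta\rho$ and $\delta$ small, this shows that $\sigma(t)\notin B_{\delta\rho}$ for $t\notin T$. Therefore
\begin{equation}\label{eq:piece}
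\tilde K\cap B_{\delta\rho}\subset\sigma(T)\subset\tilde K .
\end{equation}
Next take $s<t$ in $T$ and $h=t-s$. Since $|\sigma'|=1$ almost everywhere, \eqref{eq:chordarc} gives
\[
\frac1h\int_s^t\Big|\sigma'-\frac{\sigma(t)-\sigma(s)}h\Big|^2=1-\frac{|\sigma(t)-\sigma(s)|^2}{h^2}\le C\delta\,(h/\rho)^{2\alpha}.
\]
By Campanato's criterion \ref{F:campanato}, $\sigma\in C^{1,\alpha}(T)$ and $|\sigma'-\sigma'(0)|\le C\sqrt\delta$ on $T$. The second component of $\sigma$ has a minimum at $0$, so we may orient $\sigma$ so that $\sigma'(0)=e_1$.

\smallskip
\noindent 3. \emph{Back to $\Omega$.} The map $\Phi\circ\sigma$ is $C^{1,\alpha}$ on $T$ and vanishes at $0$. For small $\delta$ it satisfies $|(\Phi\circ\sigma)'-e_1|\le\frac14$. Hence $\Phi(\sigma(T))$ is the graph of a $C^{1,\alpha}$ function $\phi$, defined on an interval containing $[-2\delta\rho,2\delta\rho]$, with $\phi(0)=0$ and $|\phi'|\le\frac13$. Since $2\eta<\delta\rho$, \eqref{eq:inclusions} and \eqref{eq:piece} give
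\[
(r^{-1}K)\cap B_\eta=\operatorname{graph}(\phi)\cap B_\eta .
\]
This is the graph of $\phi$ over an interval, because $t^2+\phi(t)^2$ is monotone on each side of $0$.
\end{proof}

\section{Decay: proof of Proposition \ref{prop:decay}}\label{sec:decay}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Follow $\Gamma$ from $x$ in both directions until it first reaches $\partial B_R(x)$, and discard the rest. By \ref{F:crosscut}, $B_R(x)\setminus\Gamma$ has two components $W_1$ and $W_2$, and each contains $\Gamma$ in its boundary. In particular, both meet every circle $\partial B_r(x)$ with $0<r<R$. The convex set $B_R(x)\cap U^-$ misses $\Gamma$, so we may assume that it lies in $W_1$.

We have $N(r)\ge2$ for all $r<R$. By \eqref{eq:eilenberg}, $\ell(r)-2r$ is nonnegative and nondecreasing. In particular $\theta\le\mu$.

Let $d=x_2$, and let $\kappa\in(0,1)$ be a small constant, fixed in Claim \ref{cl:length}. We call a regular radius $r<R$ \emph{good} if
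\[
r\notin[d,4d],\qquad N(r)=2,\qquad D'(r)\le\kappa .
\]
For a good $r$ write $B=B_r(x)$ and $K\cap\partial B=\{p,q\}$. The two components of $\partial B\setminus K$ are the arcs $I_i=W_i\cap\partial B$, and $I_2\subset\overline U$. If $r<d$, then $\overline B\subset U$. If $r>4d$, then
\begin{equation}\label{eq:lowerarc}
\partial B\cap U^-\text{ is a subarc of }I_1\text{ of length }2r\arccos(d/r)>\tfrac52r .
\end{equation}

\begin{claim}\label{cl:length}
If $\kappa$ and $\mu_0$ are small, there is $C_1\ge1$ such that, for every good $r$, both $I_1$ and $I_2$ have length at least $r$ and
\begin{equation}\label{eq:length}
\ell(r)-2r\le C_1rD'(r)+C\theta r^{1+\gamma}.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Let $I\subset\partial B\setminus K$ be an open arc whose complement in $\partial B$ has length at least $r$. The values of $w$ at the two ends of $I$ differ by at most $(2\pi rD'(r))^{1/2}$. Interpolate them linearly on $\partial B\setminus I$ and apply Lemma \ref{lmm:cone}. We obtain $v_I\in W^{1,2}(B)$ with trace $w$ on $I$ and
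\[
\int_B|\nabla v_I|^2\le CrD'(r).
\]
If $I\supset\partial B\cap U^-$, we can and do take $v_I=0$ in $B\cap U^-$.

Suppose that one of the arcs $I_1,I_2$ is shorter than $r$. By \eqref{eq:lowerarc} it lies in $\overline U$, so it is contained in a closed arc $J\subset\partial B\cap\overline U$ of length $r$. Then $(J,v_{\partial B\setminus J})$ is a competitor, and \eqref{eq:comparison} gives
\[
2r\le\ell(r)\le r+C(\kappa+\theta)r .
\]
This is false if $\kappa$ and $\mu_0$ are small.

So both $v_{I_1}$ and $v_{I_2}$ are defined. Let $J$ be the chord $[p,q]\subset\overline U$, and let $v=v_{I_i}$ on the component of $B\setminus J$ adjacent to $I_i$. The component adjacent to $I_2$ lies in the convex hull of $I_2$, hence in $\overline U$. Thus $(J,v)$ is a competitor with $\HH^1(J)\le2r$, and \eqref{eq:comparison} gives \eqref{eq:length}.
\end{proof}

\begin{claim}\label{cl:bonnet}
For almost every good $r$,
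\begin{equation}\label{eq:dirichlet}
D(r)\le\tfrac9{10}rD'(r)+C\theta r^{3/2}.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Let $m_i$ be the mean of $w$ on $I_i$, except that we set $m_1=0$ when $r>4d$. The indicator function $\chi_{W_i}$ is locally constant in $B_R(x)\setminus K$, and $(w-m_i)\chi_{W_i}$ vanishes in $B\cap U^-$. So we may test \eqref{eq:EL} with
\[
\varphi(y)=(w(y)-m_i)\,\chi_{W_i}(y)\,\min\big\{1,h^{-1}(r-|y-x|)_+\big\}.
\]
Suppose that $r$ is a Lebesgue point of the four functions $t\mapsto\int_{W_i\cap\partial B_t(x)}w\,\partial_\nu u$ and $t\mapsto\int_{W_i\cap\partial B_t(x)}\partial_\nu u$. Letting $h\downarrow0$, we get
\begin{equation}\label{eq:parts}
\int_{W_i\cap B}\nabla u\cdot\nabla w=\int_{I_i}(w-m_i)\,\partial_\nu u .
\end{equation}

We now apply the Wirtinger inequalities \ref{F:wirtinger}. By Claim \ref{cl:length}, each $I_i$ has length at most $(2\pi-1)r$. When $m_i$ is the mean, the Wirtinger constant is therefore at most $(2-\frac1\pi)r$. When $i=1$ and $r>4d$, \eqref{eq:lowerarc} shows that $I_1\setminus U^-$ consists of at most two arcs, each of length at most $(2\pi-\frac72)r$. The function $w$ vanishes at one end of each, and on the rest of $I_1$. So in this case the constant is at most $(4-\frac7\pi)r$. In both cases
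\[
\|w-m_i\|_{L^2(I_i)}\le\tfrac95r\,\|\partial_\tau w\|_{L^2(I_i)} .
\]
Summing \eqref{eq:parts} over $i$ and using the Cauchy--Schwarz and Young inequalities, we find
\[
\int_B\nabla u\cdot\nabla w\le\tfrac9{10}r\int_{\partial B}\big(|\partial_\tau w|^2+|\partial_\nu u|^2\big).
\]
Finally, $|\nabla u-\nabla w|\le\theta$, $D(r)\le Cr$ and $D'(r)\le1$. Hence replacing $u$ by $w$ changes each side by at most $C\theta r^{3/2}$.
\end{proof}

Consider the nonnegative, nondecreasing function
\[
f(r)=\ell(r)-2r+20C_1D(r),
\]
and let $k=2\chi_{[d,4d]}$, so that $\int_0^Rk(r)\,r^{-1}\dd r\le2\log4<3$. We assert that
\begin{equation}\label{eq:ode}
(1+2\alpha-k(r))f(r)\le rf'(r)+C\theta r^{1+\gamma}\qquad\text{for a.e. }r\text{ such that }f(r)\le\tfrac\kappa2r .
\end{equation}
There are three cases.
\begin{enumerate}[1.]
\item If $r\in[d,4d]$, the left-hand side is nonpositive.
\item If $r\notin[d,4d]$ is regular but not good, then $N(r)\ge3$ or $D'(r)>\kappa$. Hence $rf'\ge\kappa r\ge2f$.
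\item For almost every good $r$, \eqref{eq:length} and \eqref{eq:dirichlet} give
\[
f\le19C_1rD'+C\theta r^{1+\gamma}\le\tfrac{19}{20}rf'+C\theta r^{1+\gamma},
\]
and $1+2\alpha\le\frac{21}{20}<\frac{20}{19}$.
\end{enumerate}
This proves \eqref{eq:ode}. Moreover, $f(R)\le20C_1\mu R$. If $\mu_0$ is small, Lemma \ref{lmm:ode} yields
\[
\EE(r)-2r\le f(r)\le C\mu\,r\,(r/R)^{2\alpha}.\qedhere
\]
\end{proof}

\section{Separation and proof of Proposition \ref{prop:curve}}\label{sec:separation}

\subsection{A large jump leaves no holes}
The following lemma needs neither flatness nor smallness of the energy.

\begin{lmm}[No holes]\label{lmm:holes}
There is $C_0>0$ with the following property. Let $(K,u)$ be a $\theta$-model with $\theta\le\theta_0$, and let $0<s\le\frac14$. Suppose that $b-a\ge C_0\sqrt s$ and that $u$ takes no value in $[a,b]$ on $(\partial B_s\setminus K)\cup(B_s\cap U^-)$. Then some $t\in(a,b)$ is not a value of $u$ on $\overline B_s\setminus K$.
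\end{lmm}

\begin{proof}
The set $A=\{x\in B_s\setminus K:a<u(x)<b\}$ is open and misses $U^-$. Hence $A\subset U$, and $u$ is smooth in $A$. Let
\[
m=\int_A|\nabla u|^2 .
\]
If $m=0$, then $u(A)$ is countable and we are done. Suppose that $m>0$, and set
\[
h=\min\{m/2,s\},\qquad K_h=\{x\in B_s:\dist(x,K)<h\},\qquad L_t=\{x\in A:u(x)=t\}.
\]
By \eqref{eq:upper} we have $m\le Cs$, and so $m\le Ch$.

\smallskip
\noindent 1. \emph{Every $L_t$ with $a<t<b$ has length at least $h$.} The set $K\cup L_t$ is relatively closed in $B_1$, because $u$ is continuous off $K$ and $u\ne t$ on $\partial B_s\setminus K$. In $B_s$, replace $u$ by $\min\{u,a\}$ where $u<t$, and by $\max\{u,b\}$ where $u>t$. This changes $u$ only in $A$, hence neither in $U^-$ nor near points of $\partial B_s\setminus K$. With $K\cup L_t$ in place of $K$, we obtain an admissible pair whose Dirichlet energy is lower by $m$. Minimality gives $m\le2\HH^1(L_t)$.

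\smallskip
\noindent 2. \emph{For almost every $t\in(a,b)$ we have $\HH^1(L_t\cap K_h)\ge h$.} By Sard's theorem we may assume that $\nabla u\ne0$ on $L_t$, so that $L_t$ is a smooth one-dimensional manifold. A compact component of $L_t$ would be a smooth loop in $B_s^+\setminus K$. Replacing $u$ by $t$ inside the loop, and keeping $K$, would strictly lower the energy. So no component is compact. Since $K\cup L_t$ is relatively closed, every component has a limit point in $K$.

If $L_t\subset K_h$, we use Step 1. Otherwise some component of $L_t$ leaves $K_h$. The $1$-Lipschitz function $\dist(\cdot,K)$ then maps $L_t\cap K_h$ onto $(0,h)$, and the bound follows again.

\smallskip
\noindent 3. \emph{We have $|K_h|\le Chs$.} Take a maximal family of points of $K\cap B_{2s}$ at mutual distances at least $2h$. The balls of radius $h$ around them are disjoint and lie in $B_{3s}$. By Lemma \ref{lmm:density} and \eqref{eq:upper}, there are at most $Cs/h$ of them. The concentric balls of radius $3h$ cover $K_h$.

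\smallskip
The coarea formula and the Cauchy--Schwarz inequality now give
\[
(b-a)h\le\int_a^b\HH^1(L_t\cap K_h)\dd t=\int_{A\cap K_h}|\nabla u|\le\big(m\,|K_h|\big)^{1/2}\le Ch\sqrt s .
\]
This is a contradiction if $C_0>C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:curve}}
It remains to find a circle on which the jump is large.

\begin{proof}[Proof of Proposition \ref{prop:curve}]
If the statement fails for some $\delta$, there are flat $\theta_j$-models $(K_j,u_j)$, with $\theta_j\to0$, for which no $\rho\in(\theta_j,\frac14)$ has the required properties. We shall find a fixed $\rho$ that works for all large $j$ in a subsequence. Objects attached to $(K_j,u_j)$ carry the index $j$.

If $x\in B_{1/2}^+$ and $x_2>2\theta_j$, then $u_j$ is harmonic in $B_{x_2/2}(x)$. The mean value property and \eqref{eq:upper} give $|\nabla u_j(x)|\le Cx_2^{-1/2}$. Let $\lambda_j=u_j(0,\frac14)$. Along a subsequence,
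\[
\lambda_j\to \lambda\in[-\infty,+\infty],\qquad u_j-\lambda_j\to u_0\quad\text{in }C^1_{\mathrm{loc}}(B_{1/2}^+).
\]
Since $\lip g_j\to0$, also $w_j-\lambda_j\to u_0$ in $W^{1,\infty}_{\mathrm{loc}}(B_{1/2}^+)$. By Fatou's lemma, $\nabla u_0\in L^2(B^+_{1/2})$. Since $|\nabla u_0|\le Cx_2^{-1/2}$, the function $u_0$ extends continuously to $B_{1/2}\cap\overline U$. The limiting jump vanishes on the relatively closed set
\[
Z=\{t\in(-\tfrac14,\tfrac14):u_0(t,0)+\lambda=0\},
\]
which is empty if $\lambda$ is infinite. Our goal is to show that $0\notin Z$.

\begin{claim}
Let $z\in\partial U\cap B_{1/4}$, $0<\rho\le\frac14$ and $B=B_\rho(z)$. Then
\begin{equation}\label{eq:cut}
\limsup_{j\to\infty}\EE_j(z,\rho)\le2\rho+\int_{B^+}|\nabla(u_0+\psi)|^2\qquad\text{for all }\psi\in C_c^\infty(B).
\end{equation}
If $\lambda$ is finite, then also
\begin{equation}\label{eq:glue}
\rho\le C\int_{B^+}\big(|\nabla u_0|^2+\rho^{-2}(u_0+\lambda)^2\big).
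\end{equation}
\end{claim}

\begin{proof}[Proof of Claim]
Fix a small $h>0$ and take $j$ with $\theta_j<h$. Let
\[
J=\big(\partial B\cap\{0\le x_2\le h\}\big)\cup\big(\overline B\cap\{x_2=h\}\big).
\]
The pair $(J,(w_j+\psi)\chi_{\{x_2>h\}})$ is a competitor in $B$. Insert it in \eqref{eq:comparison}, let $j\to\infty$, and then let $h\downarrow0$. Since $\omega_j(z)\to1$, this gives \eqref{eq:cut}.

Next let $B'=B_{(1-c_0/4)\rho}(z)$. Choose a Lipschitz function $0\le\zeta\le1$ with $\zeta=0$ on $B'$, $\zeta=1$ on $\partial B$ and $|\nabla\zeta|\le C/\rho$. The pair $(J\setminus B',\zeta w_j\chi_{\{x_2>h\}})$ is also a competitor. If $\lambda$ is finite, the same two limits give
\[
\limsup_{j\to\infty}\EE_j(z,\rho)\le\tfrac12c_0\rho+\int_{B^+}\big|\nabla\big(\zeta(u_0+\lambda)\big)\big|^2 .
\]
By flatness, $B$ contains a ball of radius $\rho-\theta_j$ centered on $K_j$. So the left-hand side is at least $c_0\rho$ by Lemma \ref{lmm:density}, and \eqref{eq:glue} follows.
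\end{proof}

\begin{claim}\label{cl:null}
For $t\in Z$ and $0<\rho\le\frac18$, the rectangle $Q=(t-\rho,t+\rho)\times(0,\rho)$ satisfies
\begin{equation}\label{eq:nondeg}
1\le\frac C\rho\int_Q|\nabla u_0|^2+C\int_0^\rho|\nabla u_0(t,x_2)|^2\dd x_2 .
\end{equation}
Consequently $|Z|=0$.
\end{claim}

\begin{proof}[Proof of Claim]
Join $(t,0)$ to a point of $Q$ by a vertical segment followed by a horizontal one. Since $u_0+\lambda$ vanishes at $(t,0)$, the Cauchy--Schwarz inequality and an integration over $Q$ give
\[
\int_Q(u_0+\lambda)^2\le4\rho^3\int_0^\rho|\partial_2u_0(t,x_2)|^2\dd x_2+4\rho^2\int_Q|\partial_1u_0|^2 .
\]
Together with \eqref{eq:glue} at $z=(t,0)$, this proves \eqref{eq:nondeg}. Integrating \eqref{eq:nondeg} over $t\in Z$ yields
\[
|Z|\le C\int_{B_{1/2}\cap\{0<x_2<\rho\}}|\nabla u_0|^2,
\]
and the right-hand side tends to $0$ with $\rho$.
\end{proof}

\begin{claim}\label{cl:neumann}
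The gradient of $u_0$ is bounded in $B_{1/8}^+$, and $0\notin Z$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P\subset(-\frac14,\frac14)\setminus Z$ be compact. There is $\beta>0$ such that, for all small $h$, the set $P\times[0,h]$ lies in $B_{1/4}$ and $|u_0+\lambda|>2\beta$ on it. Fix such an $h$. For large $j$ we have $|w_j(t,h)|\ge\beta$ for all $t\in P$. If $t\in P$ and the segment $\{t\}\times[0,h]$ misses $K_j$, then $w_j(t,0)=0$, and so
\[
\int_0^h|\partial_2w_j(t,x_2)|^2\dd x_2\ge\beta^2/h .
\]
By \eqref{eq:upper}, these $t$ form a set of measure at most $Ch/\beta^2$. Projecting $K_j$ onto $\partial U$, we get $\ell_j(0,\frac14)\ge|P|-Ch/\beta^2$ for large $j$. As $h$ and $P$ are arbitrary and $|Z|=0$, it follows that $\liminf_j\ell_j(0,\frac14)\ge\frac12$. By Fatou's lemma,
\[
\liminf_{j\to\infty}\EE_j(0,\tfrac14)\ge\tfrac12+\int_{B_{1/4}^+}|\nabla u_0|^2 .
\]
Comparing with \eqref{eq:cut}, we obtain
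\[
\int_{B_{1/4}^+}|\nabla u_0|^2\le\int_{B_{1/4}^+}|\nabla(u_0+\psi)|^2\qquad\text{for all }\psi\in C_c^\infty(B_{1/4}).
\]
Hence the even reflection of $u_0$ is harmonic in $B_{1/4}$, and $\nabla u_0$ is bounded in $B_{1/8}^+$. For $t=0$ the right-hand side of \eqref{eq:nondeg} therefore tends to $0$ with $\rho$. So $0\notin Z$.
\end{proof}

We can now choose $\rho$. Changing the signs of $u_j$ and $g_j$ if necessary, we find $M\in(0,\infty)$ with $u_0(0)+\lambda>4M$. By Claim \ref{cl:neumann} and \eqref{eq:cut} with $\psi=0$,
\[
\limsup_{j\to\infty}\EE_j(0,\rho)\le2\rho+O(\rho^2)\qquad\text{as }\rho\downarrow0 .
\]
So we can fix $\rho\in(0,\frac1{16})$ with $\max\{18,C_0\}\sqrt\rho\le M$ such that, for all large $j$,
\[
\EE_j(0,\rho)\le(2+\delta)\rho,\qquad\EE_j(0,4\rho)<9\rho,\qquad w_j>4M\ \text{ on }\{0\}\times[\rho,4\rho].
\]
The first inequality is property (i). We also take $j$ so large that $\theta_j<\min\{\delta\rho,M/2,\theta_0\}$.

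By the second inequality and \eqref{eq:eilenberg}, there is a regular radius $s\in(\rho,4\rho)$ with $N_j(0,s)+D_j'(0,s)<3$. Thus $K_j\cap\partial B_s$ has at most two points. On each component of $\partial B_s\setminus K_j$ the oscillation of $w_j$ is at most $(6\pi s)^{1/2}\le9\sqrt\rho\le M/2$. Since $w_j(0,-s)=0$ and $w_j(0,s)>4M$, the points $(0,\pm s)$ lie in different components. Hence $K_j\cap\partial B_s$ consists of two points $p$ and $q$, on opposite sides of the vertical axis.

As $|g_j|<M/2$, we have $u_j>3M$ on the upper arc, and $|u_j|<M$ on the lower arc and in $B_s\cap U^-$. Lemma \ref{lmm:holes} applies with $[a,b]=[M,3M]$. It shows that the two arcs lie in different components of $\overline B_s\setminus K_j$. By \ref{F:separation}, $K_j\cap\overline B_s$ contains a curve $\Gamma$ with endpoints $p$ and $q$. This curve crosses the vertical axis at a height in $[0,\theta_j]$, so it meets $B_{\delta\rho}$. This is property (ii). Since $\rho>\theta_j$, we have reached a contradiction.
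\end{proof}

\section{Energy and density bounds}\label{sec:density}

\begin{proof}[Proof of Lemma \ref{lmm:comparison}]
Given a competitor $(J,v)$, replace $K\cap\overline B$ by $J$, and replace $u$ by $v+g$ in $B$. The new pair is admissible, so
\[
\int_{K\cap B}\omega\dd\HH^1+\int_B|\nabla w+\nabla g|^2\le\int_J\omega\dd\HH^1+\int_B|\nabla v+\nabla g|^2 .
\]
The choice $(J,v)=(\partial B\cap\overline U,0)$ gives \eqref{eq:upper}.

To prove \eqref{eq:comparison} we may therefore assume that $\HH^1(J)+\int_B|\nabla v|^2\le Cr$. Expand the squares above. The terms $|\nabla g|^2$ cancel, and the mixed terms are at most $C\theta r^{3/2}$ by the Cauchy--Schwarz inequality. Replacing $\omega$ by $\omega(x)$ costs at most $C\theta r^{1+\gamma}$. Since $\gamma\le\frac12$ and $r<1$, we obtain \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:density}]
By \ref{F:density} and the normalization, the points $x\in K$ with
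\begin{equation}\label{eq:upperdensity}
\limsup_{r\downarrow0}\ell(x,r)/r\ge1
\end{equation}
are dense in $K$. Since $B_R(x)\supset B_{R-|x-x'|}(x')$, it suffices to treat such points.

Suppose that $\EE(x,R)<c_0R$. Set $f(r)=\omega(x)\ell(r)+D(r)$. Let $k(r)=2x_2/r$ for $r>x_2$ and $k(r)=0$ otherwise, so that $\int_0^Rk(r)\,r^{-1}\dd r\le2$.

Let $r$ be a regular radius with $f(r)\le r/2$. If $N(r)\ge1$, then $rf'\ge r/2\ge f$. If $N(r)=0$, we use \eqref{eq:comparison} with $J=\emptyset$ and with the extension of $w|_{\partial B_r(x)}$ from Lemma \ref{lmm:cone}. This gives $f\le(1+k)rf'+C\theta r^{1+\gamma}$. As $1-k\le(1+k)^{-1}$, in both cases
\[
(1-k(r))f(r)\le rf'(r)+C\theta r^{1+\gamma}.
\]
If $c_0$ and $\theta_0$ are small, Lemma \ref{lmm:ode} with $a=0$ and $\kappa=\frac12$ gives $f(r)\le r/4$ for all $r\le R$. Hence $\ell(r)\le r/2$, which contradicts \eqref{eq:upperdensity}.
\end{proof}

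\section{Flattening: proof of Lemma \ref{lmm:flattening}}\label{sec:flattening}

\begin{proof}[Proof of Lemma \ref{lmm:flattening}]
The boundary of $\Omega$ consists of finitely many disjoint Jordan curves of class $C^{1,\gamma}$. Let $\Sigma$ be the one through $x=0$. Let $\Omega'$ be the component of its complement in the Riemann sphere that contains $\Omega$; it coincides with $\Omega$ near $\Sigma$. Fix, independently of $x$, a conformal map $\Psi$ of the unit disk onto $\Omega'$. We apply \ref{F:kellogg}, after an inversion if $\Omega'$ is unbounded. It shows that $\Psi$ extends to a homeomorphism of the closures, which is a $C^{1,\gamma}$ diffeomorphism near the unit circle.

Let $\xi=\Psi^{-1}(0)$ and define
\[
\Phi(z)=r^{-1}\Psi\big(\xi\exp(irz/|\Psi'(\xi)|)\big),\qquad z\in B_1\cap\overline U .
\]
Recall that $r<\eps^2$. The statements below hold once $\eps$ is small, uniformly in $x$, and $C_\Omega$ denotes a constant depending on $\Omega$ and $\gamma$. We have $\Phi(0)=0$. Also $\Phi'(0)=1$, since $i\Phi'(0)$ is the inner unit normal. Moreover,
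\begin{equation}\label{eq:phi}
[\Phi']_\gamma\le C_\Omega r^\gamma,\qquad|\Phi(z)-z|\le C_\Omega r^\gamma|z| .
\end{equation}
The map $\Phi$ is bi-Lipschitz onto a relatively open subset of $r^{-1}\overline\Omega$, and it sends exactly the points of $B_1\cap\partial U$ to $r^{-1}\partial\Omega$. Since $\Psi^{-1}$ is $C^1$ up to $\Sigma$, every $y\in(r^{-1}\overline\Omega)\cap B_{1/2}$ equals $\Phi(z)$ for some $z$ with $|z|\le2|y|$. So \eqref{eq:inclusions} holds for $\tilde K=\Phi^{-1}(r^{-1}K)$, and $0\in\tilde K$. Set
\[
\omega=|\Phi'|,\qquad\tilde g(z)=\frac{g(r\Phi(z_1,0))-g(0)}{\sqrt r},\qquad
\tilde u(z)=\begin{cases}r^{-1/2}\big(u(r\Phi(z))-g(0)\big)&\text{if }z_2>0,\\ \tilde g(z)&\text{if }z_2\le0.\end{cases}
\]
Then $[\omega]_\gamma\le[\Phi']_\gamma\le\theta$ and $\lip\tilde g\le2\sqrt r\,\lip g\le\theta$. The trace condition on $u$ says exactly that $\tilde u\in W^{1,2}(B_1\setminus\tilde K)$.

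The Dirichlet integral is conformally invariant. Also $\HH^1(\Phi(S))=\int_S\omega\dd\HH^1$ for every Borel set $S$, because $\Phi$ is $C^1$ and its differentials are similarities. Hence an admissible modification of $(\tilde K,\tilde u)$ in a compact subset of $B_1$ corresponds to a modification of $(K,u)$ that respects the boundary condition, and the change in energy is multiplied by $r$. The normalization is preserved by bi-Lipschitz maps. So $(\tilde K,\tilde u)$ is a $\theta$-model.

Finally we use (ii) and \eqref{eq:phi}. Every $z\in\tilde K$ satisfies $z_2\le\eps+C_\Omega r^\gamma$. Every point of $\partial U\cap B_{1/4}$ is within $\eps$ of $(r^{-1}K)\cap B_{1/2}$, and hence, by \eqref{eq:inclusions}, within $\eps+C_\Omega r^\gamma$ of $\tilde K$. Thus the model is flat when $\eps$ is small.
\end{proof}

\appendix
\section{Useful facts}\label{sec:appendix}

\subsection{Classical results}
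We use the following standard statements.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:kellogg} (Kellogg--Warschawski \cite[Theorems 3.5 and 3.6]{Pom92}.) A conformal map of the unit disk onto the inside of a $C^{1,\gamma}$ Jordan curve extends to a $C^{1,\gamma}$ homeomorphism of the closures, with nonvanishing derivative.

\item\label{F:crosscut} (Jordan's theorem for crosscuts \cite[Chapter V, \S11]{New51}.) Suppose that a curve $\Gamma$ lies in an open disk $B$, except for its endpoints, which lie on $\partial B$. Then $B\setminus\Gamma$ has two components, and $\Gamma$ is contained in the boundary of each.

\item\label{F:separation} Let $B$ be an open disk and let $F\subset\overline B$ be compact, with $\HH^1(F)<\infty$ and $F\cap\partial B=\{p,q\}$. If the two arcs of $\partial B\setminus F$ lie in different components of $\overline B\setminus F$, then $F$ contains a curve with endpoints $p$ and $q$.

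Indeed, two points separated by a closed subset of the plane are separated by one of its components \cite[Chapter V, Theorem 14.3]{New51}. Applied to the union of $F$ and the outward radial rays from $p$ and $q$, this shows that $p$ and $q$ lie in one component of $F$. In a compact connected set of finite $\HH^1$ measure, any two distinct points are joined by a curve \cite[Lemma 3.12]{Fal85}.

\item\label{F:density} (\cite[Theorem 2.7]{EG15}.) If $F$ is a Borel set with $\HH^1(F)<\infty$, then $\limsup_{r\downarrow0}r^{-1}\HH^1(F\cap B_r(x))\ge1$ for $\HH^1$-a.e. $x\in F$.

\item\label{F:wirtinger} (Wirtinger.) On an interval of length $L$, we have $\|f\|_{L^2}\le\frac L\pi\|f'\|_{L^2}$ if $f$ has mean zero or vanishes at both ends. If $f$ vanishes at one end, the constant is $\frac{2L}\pi$. On a circle of radius $r$, for $f$ of mean zero, the constant is $r$.

\item\label{F:campanato} (Campanato \cite{Cam63}.) Let $T$ be a compact interval and $f\in L^2(T)$, and let $f_I$ denote the mean of $f$ on $I$. If $\int_I|f-f_I|^2\le A^2|I|^{1+2\alpha}$ for every subinterval $I$, then $f$ has a representative with $[f]_\alpha\le C(\alpha)A$.
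\end{enumerate}

\subsection{Two elementary lemmas}

\begin{lmm}[Cone extension]\label{lmm:cone}
Let $B=B_r(x)$ with $x_2\ge0$, and let $f\in W^{1,2}(\partial B)$.
\begin{enumerate}[(i)]
\item There is $v\in W^{1,2}(B)$ with trace $f$ and $\int_B|\nabla v|^2\le r\int_{\partial B}|\partial_\tau f|^2$.
\item If $r>x_2$ and $f=0$ on $\partial B\cap U^-$, there is $v\in W^{1,2}(B)$ with trace $f$ such that $v=0$ in $B\cap U^-$ and $\int_B|\nabla v|^2\le(r+2x_2)\int_{\partial B}|\partial_\tau f|^2$.
\end{enumerate}
\end{lmm}

\begin{proof}
Given $m\in\R$, set $v(x+t\xi)=m+t(f(x+\xi)-m)$ for $|\xi|=r$ and $0\le t\le1$. In polar coordinates,
\[
\int_B|\nabla v|^2=\frac r2\int_{\partial B}\big(|\partial_\tau f|^2+r^{-2}(f-m)^2\big).
\]
For (i), let $m$ be the mean of $f$ and use \ref{F:wirtinger}.

For (ii), let $m=0$. If $x+t\xi\in U^-$, then $x+\xi\in U^-$; so $v=0$ in $B\cap U^-$. The arc $\partial B\cap U$ has length $r(\pi+2\arcsin(x_2/r))\le\pi(r+x_2)$, and $f$ vanishes at both its ends. By \ref{F:wirtinger}, $\int_{\partial B} f^2\le(r+x_2)^2\int_{\partial B}|\partial_\tau f|^2$. It remains to note that $\frac r2\big(1+(1+x_2/r)^2\big)\le r+2x_2$.
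\end{proof}

\begin{lmm}[Differential inequality]\label{lmm:ode}
Let $0\le a\le\gamma/2$, $0<R\le1$ and $A,\kappa>0$. Let $f:(0,R]\to[0,\infty)$ be nondecreasing, and let $k\ge0$ satisfy $\int_0^Rk(r)\,r^{-1}\dd r\le3$. Suppose that
\[
(1+a-k(r))f(r)\le rf'(r)+Ar^{1+\gamma}\qquad\text{for a.e. }r\text{ such that }f(r)\le\kappa r,
\]
and that $\Lambda:=e^3\big(f(R)/R+2A/\gamma\big)\le\kappa/2$. Then $f(r)\le\Lambda\,r\,(r/R)^a$ for all $r\in(0,R]$.
\end{lmm}

\begin{proof}
The function $F(r)=f(r)+\frac{2A}\gamma r^{1+\gamma}$ is positive and nondecreasing. Suppose that $f(r)\le\kappa r$ for all $r\in[s,R]$, which is true for $s=R$. Almost everywhere on $[s,R]$ we then have
\[
rF'\ge(1+a-k)f+\Big(1+\frac\gamma2\Big)\frac{2A}\gamma r^{1+\gamma}\ge(1+a-k)F .
\]
Since $\log F$ is nondecreasing, its increments are at least the integrals of $F'/F$. Hence
\[
f(r)\le F(r)\le e^3(r/R)^{1+a}F(R)\le\Lambda\,r\,(r/R)^a\qquad\text{for }r\in[s,R].
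\]
In particular $f(s)\le\kappa s/2$. By monotonicity, $f(r)\le\kappa r$ on $[s/2,R]$. The lemma follows by induction over $s=2^{-n}R$.
\end{proof}

\begin{thebibliography}{DDF26}

\bibitem[AFP97]{AFP97} L. Ambrosio, N. Fusco and D. Pallara. Partial regularity of free discontinuity sets, II. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 24:39--62, 1997.

\bibitem[BD01]{BD01} A. Bonnet and G. David. Cracktip is a global Mumford--Shah minimizer. \emph{Ast\'erisque}, 274, 2001.

\bibitem[BL14]{BL14} D. Bucur and S. Luckhaus. Monotonicity formula and regularity for general free discontinuity problems. \emph{Arch. Ration. Mech. Anal.}, 211:489--511, 2014.

\bibitem[Bon96]{Bon96} A. Bonnet. On the regularity of edges in image segmentation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13:485--528, 1996.

\bibitem[Cam63]{Cam63} S. Campanato. Propriet\`a di h\"olderianit\`a di alcune classi di funzioni. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:175--188, 1963.

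\bibitem[CL90]{CL90} M. Carriero and A. Leaci. Existence theorem for a Dirichlet problem with free discontinuity set. \emph{Nonlinear Anal.}, 15:661--677, 1990.

\bibitem[Dav96]{Dav96} G. David. $C^1$-arcs for minimizers of the Mumford--Shah functional. \emph{SIAM J. Appl. Math.}, 56:783--888, 1996.

\bibitem[Dav05]{Dav05} G. David. \emph{Singular sets of minimizers for the Mumford--Shah functional}. Birkh\"auser, 2005.

\bibitem[DDF26]{DDF26} F. Deangelis, C. De Lellis and M. Focardi. A remark on the global minimality of the cracktip. arXiv:2610.33900, 2026.

\bibitem[Dea24]{Dea24} F. Deangelis. Boundary regularity for the Mumford--Shah functional with Dirichlet boundary conditions. arXiv:2404.07162, 2024.

\bibitem[Dea26a]{Dea26a} F. Deangelis. Solution of the Mumford--Shah conjecture. arXiv:2609.26732, 2026.

\bibitem[Dea26b]{Dea26b} F. Deangelis. Classification of boundary blow-ups for the Mumford--Shah functional with Dirichlet boundary conditions. arXiv:2610.23513, 2026.

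\bibitem[DL02]{DL02} G. David and J.-C. L\'eger. Monotonicity and separation for the Mumford--Shah problem. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 19:631--682, 2002.

\bibitem[DLF13]{DLF13} C. De Lellis and M. Focardi. Density lower bound estimates for local minimizers of the 2d Mumford--Shah energy. \emph{Manuscripta Math.}, 142:215--232, 2013.

\bibitem[DLF25]{DLF25} C. De Lellis and M. Focardi. \emph{The regularity theory for the Mumford--Shah functional on the plane}. EMS Press, 2025.

\bibitem[EG15]{EG15} L. C. Evans and R. F. Gariepy. \emph{Measure theory and fine properties of functions}. CRC Press, revised edition, 2015.

\bibitem[Fal85]{Fal85} K. J. Falconer. \emph{The geometry of fractal sets}. Cambridge University Press, 1985.

\bibitem[Fed69]{Fed69} H. Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[Fis22]{Fis22} J. Fischer. A monotonicity formula for minimizers of the Mumford--Shah functional in 2d and a sharp lower bound on the energy density. arXiv:2203.13177, 2022.

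\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem[Lem16]{Lem16} A. Lemenant. A selective review on Mumford--Shah minimizers. \emph{Boll. Unione Mat. Ital.}, 9:69--113, 2016.

\bibitem[LL26]{LL26} C. Labourie and A. Lemenant. Finite number of traces for Mumford--Shah minimizers in dimension 2. \emph{C. R. Math.}, 364:301--310, 2026.

\bibitem[MS89]{MS89} D. Mumford and J. Shah. Optimal approximations by piecewise smooth functions and associated variational problems. \emph{Comm. Pure Appl. Math.}, 42:577--685, 1989.

\bibitem[New51]{New51} M. H. A. Newman. \emph{Elements of the topology of plane sets of points}. Cambridge University Press, second edition, 1951.

\bibitem[Ope26]{Ope26} OpenAI. Interior regularity of planar Mumford--Shah minimizers. Preprint, github.com/openai/math, 2026.

\bibitem[Pom92]{Pom92} Ch. Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.

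\end{thebibliography}

\end{document}
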